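\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Us}{\mathcal{U}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{Spectral products of non-spectral measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product problem asks whether the factors of a spectral product must be spectral. It is known to have a negative answer in higher dimensions. We settle it for measures on the real line: there is a probability measure $\mu$ on $[0,1]$ such that $L^2(\mu\times\mu)$ has an orthonormal basis of exponentials while $L^2(\mu)$ has none. The answer remains negative when one of the two factors is assumed to be spectral. We turn a log-Hadamard matrix whose rows do not tile into a finite configuration of subspaces, and we prove that every such configuration is realized by exponentials on the line, with complete control of the zeros of $\widehat\mu$. The realization theorem also gives a singular continuous measure whose spectrum is unique up to translation and reflection. This measure violates the generalized Fuglede conjecture of Gabardo and Lai. All of our measures on the line are singular, and we do not decide the product problem for subsets of $\R$. \\

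2020 {\it Mathematics Subject Classification.} Primary: 42C05; Secondary: 42A38, 05B20.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to determine whether an orthonormal basis of exponentials for a product of two measures on the line forces such bases to exist for the factors. Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A probability measure $\mu$ on $\R^d$ is {\bf spectral} if $\{e_\lambda : \lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$ for some $\Lambda\subseteq\R^d$, which is then called a {\bf spectrum}. A set is spectral if its normalized Lebesgue measure is. A product of spectral measures is spectral, and the {\bf product problem} concerns the converse.

The subject began with Fuglede's conjecture (\cite{Fu74}) that the spectral sets are the translational tiles, which Tao (\cite{T04}) disproved by means of a Hadamard matrix of cube roots of unity. Jorgensen and Pedersen (\cite{JP98}) discovered that singular continuous measures can be spectral, and large families of these are now known (see \cite{DHL19}). Gabardo and Lai (\cite{GaL14}) proposed a version of Fuglede's conjecture that includes them: a compactly supported probability measure $\mu$ on $\R$ should be spectral exactly when, for some probability measure $\nu$, the convolution $\mu*\nu$ is the normalized Lebesgue measure on a fundamental domain of a lattice.

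For sets, Greenfeld and Lev answered the product problem positively when one factor is an interval (\cite{GL16}) or a convex polygon (\cite{GL20}), and Kolountzakis (\cite{K16}) treated unions of two intervals. Somlai (\cite{So}) then found a counterexample, starting from a tile with no spectrum. Such tiles were first built by Kolountzakis and Matolcsi (\cite{KM06}), and by recent work of Zhang (\cite{Z26}) they exist in the plane. None is known on the line, so this route does not reach dimension one. Kolountzakis, Lai, Lai and Li (\cite{KLLL26}) record that the problem is open for one-dimensional factors, and also when one factor is assumed to be spectral in $\R$. They extend the problem to measures and obtain positive results under additional hypotheses; see also \cite{Zh26}. We show that for measures the answer is negative in both of these cases.

Our starting point is the paper of Aten et al.\ (\cite{A15}). There a spectral pair in $\Z_p^d$ is identified with a log-Hadamard matrix of rank at most $d$, and matrices of order $2p$ give spectral sets whose size prevents them from tiling. We use the same matrices and the same size obstruction, with the difference that the failure to tile now prevents a measure from being spectral. In \cite{A15} the rank of the matrix dictates the dimension. We avoid that restriction by replacing each vector of the finite picture by an infinite-dimensional subspace. Each subspace is then given a basis of exponentials, by an iteration modelled on the classical Riesz products.

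Sections 2--4 prepare the iteration and Section 5 carries it out. The log-Hadamard matrix enters in Section 6, and Section 7 returns to the case of sets.

We first prove a realization theorem. Here $\widehat\mu(t)=\int e_t\,d\mu$ and $\ell^2=\ell^2(\mathbb N)$.

\begin{theorem}
\label{theorem:main1}
Let $V_1,\dots,V_r$ be nonzero subspaces, not necessarily distinct, that span $\C^n$. There exist a probability measure $\mu$ on $[0,1]$, a unitary map $J:L^2(\mu)\to\C^n\otimes\ell^2$, and disjoint sets $\Lambda_1,\dots,\Lambda_r\subseteq\R$ whose union is linearly independent over $\Q$, with the following properties.
\begin{itemize}
\item[(a)] For each $i$, the vectors $Je_\lambda$, $\lambda\in\Lambda_i$, form an orthonormal basis of $V_i\otimes\ell^2$.
\item[(b)] The real zeros of $\widehat\mu$ are exactly the differences $\lambda-\lambda'$ of distinct points $\lambda\in\Lambda_i$ and $\lambda'\in\Lambda_j$ for which $i=j$ or $V_i\perp V_j$.
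\item[(c)] The spectra of $\mu$ are exactly the sets $t\pm\bigcup_{i\in C}\Lambda_i$, where $t\in\R$ and $\C^n$ is the orthogonal direct sum of the $V_i$ with $i\in C$. If there is no such $C$, then $\mu$ is not spectral.
\item[(d)] The measure $\mu$ is singular and has no atoms.
\end{itemize}
\end{theorem}

Suitable choices of the subspaces then give the counterexamples.

\begin{theorem}
\label{theorem:main2}
Each of the following exists among the singular continuous probability measures on $[0,1]$.
\begin{itemize}
\item[(a)] A non-spectral measure $\mu$ such that $\mu\times\mu$ is spectral.
\item[(b)] A non-spectral measure $\mu$ and a spectral measure $\nu$ such that $\mu\times\nu$ is spectral.
\item[(c)] A spectral measure $\mu$ whose spectrum is unique up to translation and reflection, and can be taken linearly independent over $\Q$. For no probability measure $\nu$ on $\R$ is $\mu*\nu$ the normalized Lebesgue measure on a fundamental domain of a lattice.
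\end{itemize}
\end{theorem}

Parts (a) and (b) settle the product problem for measures on the line. Part (c) contradicts the conjecture of Gabardo and Lai. It should be compared with the abundance of spectra of the Jorgensen--Pedersen measure (\cite{DHS09}), and with the rationality theorem of Fu and Song (\cite{FS26}) for spectra of bounded subsets of $\R$.

\section{Fourier transforms and difference sets}

Inner products are linear in the first variable, so that $\ip{e_\lambda}{e_{\lambda'}}_{L^2(\mu)}=\widehat\mu(\lambda-\lambda')$. Let $\Ps$ be the space of probability measures on $[0,1]$. With the weak topology it is compact and metrizable. If $\sigma_k\to\sigma$ in $\Ps$, then $\widehat\sigma_k\to\widehat\sigma$ and $\widehat\sigma_k'\to\widehat\sigma'$ uniformly on bounded intervals, by equicontinuity.

\begin{definition}
A {\bf density} is a measurable function $\rho$ on $[0,1]$ of integral $1$ which is bounded above and below by positive constants. We identify it with $\rho\,dx\in\Ps$, and write $\ip{\cdot}{\cdot}_\rho$ and $\|\cdot\|_\rho$ for the inner product and norm of $L^2(\rho\,dx)$.
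\end{definition}

The first two lemmas say that unwanted zeros can be removed, and that they do not return after a small change of the measure.

\begin{lemma}
\label{lemma:remove}
Let $\rho$ be a density, $R>0$, and $D=-D$ a finite subset of $\R$ containing $0$. There are densities $\tilde\rho$, arbitrarily close to $\rho$ in the uniform norm, whose Fourier transform agrees with $\widehat\rho$ on $D$ and whose zeros in $[-R,R]$ are all simple and lie in $D$.
\end{lemma}

\begin{proof}
Choose a nonzero smooth function $\psi\geq0$ supported in a subinterval of $(0,1)$ so short that $\widehat\psi$ has no zero in $[-R,R]$. The polynomial $Q(t)=\prod_{d\in D}(t-d)$ is real and odd. Hence for real $a,b$ the expression $(ia+bt)Q(t)$ is a polynomial in $it$ with real coefficients. It follows that
$$
(ia+bt)\,Q(t)\,\widehat\psi(t)
$$
is the Fourier transform of a real linear combination $\psi_{a,b}$ of derivatives of $\psi$. This transform vanishes on $D$, so $\tilde\rho=\rho+\psi_{a,b}$ is a density with the required values on $D$ whenever $(a,b)$ is small.

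By symmetry we need only consider zeros $t\in(0,R]$. Suppose such a zero lies outside $D$. Then $ia+bt=h(t)$, where $h=-\widehat\rho/(Q\widehat\psi)$, so $(a,b)=(\operatorname{Im}h(t),\,t^{-1}\operatorname{Re}h(t))$. This confines $(a,b)$ to finitely many smooth curves. Next, the derivative of the transform of $\tilde\rho$ vanishes at $d\in D\cap(0,R]$ only if $(ia+bd)Q'(d)\widehat\psi(d)=-\widehat\rho\,'(d)$, and this determines $(a,b)$. Thus almost every small pair $(a,b)$ works.
\end{proof}

\begin{lemma}
\label{lemma:stable}
Let $\sigma_0\in\Ps$ and $R>0$. Suppose that the zeros of $\widehat\sigma_0$ in $[-R,R]$ are all simple, and let $Z$ be the set of these zeros. Then $\sigma_0$ has a neighborhood $\Us\subseteq\Ps$ such that, if $\sigma\in\Us$ and $\widehat\sigma$ vanishes on $Z$, then $\widehat\sigma$ has no other zero in $[-R,R]$.
\end{lemma}

\begin{proof}
The set $Z$ is finite. For $d\in Z$ put $c_d=\widehat\sigma_0'(d)\neq0$, and choose a bounded open interval $I_d\ni d$ on which $|\widehat\sigma_0'-c_d|<|c_d|/4$. If $\sigma$ is close to $\sigma_0$, then $|\widehat\sigma'-c_d|<|c_d|/2$ on $I_d$. If also $\widehat\sigma(d)=0$, integration gives $|\widehat\sigma(t)|\geq|c_d||t-d|/2$ on $I_d$. On the compact set $[-R,R]\setminus\bigcup_d I_d$ the function $|\widehat\sigma_0|$ has a positive lower bound, and so does $|\widehat\sigma|$ for $\sigma$ close to $\sigma_0$.
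\end{proof}

We will also need to recover a spectrum from its differences.

\begin{lemma}
\label{lemma:differences}
Let $\Lambda\subseteq\R$ be linearly independent over $\Q$. If $\Gamma\subseteq\R$ is nonempty and $\Gamma-\Gamma\subseteq\Lambda-\Lambda$, then $\Gamma=t+\Gamma'$ or $\Gamma=t-\Gamma'$ for some $t\in\R$ and $\Gamma'\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Translate so that $0\in\Gamma$. Each nonzero element of $\Gamma$ equals $a-b$ for a unique pair $(a,b)$ of distinct elements of $\Lambda$. For two such pairs $(a,b)$ and $(c,d)$, the number $a-b-c+d$ lies in $\Lambda-\Lambda$. By independence this forces $a=c$ or $b=d$.

Suppose that two of the pairs are $(a,b)$ and $(a,d)$ with $b\neq d$. A pair with first entry different from $a$ would need its second entry to equal both $b$ and $d$. Hence all pairs have first entry $a$, and $\Gamma\subseteq a-\Lambda$. In the remaining case all pairs have the same second entry $b$, and $\Gamma\subseteq\Lambda-b$.
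\end{proof}

\section{Finite approximations}

Fix $V_1,\dots,V_r$ as in Theorem~\ref{theorem:main1}. Put $\Hs=\C^n\otimes\ell^2$ and $S_i=V_i\otimes\ell^2$, and let $P_i$ be the orthogonal projection onto $S_i$. With $\delta_1,\delta_2,\dots$ the standard basis of $\ell^2$, set $\Hs_m=\C^n\otimes\spn(\delta_1,\dots,\delta_m)$. A vector is {\bf finite} if it lies in some $\Hs_m$. Each $P_i$ maps $\Hs_m$ into itself. Two labels $i\neq j$ are {\bf linked} if $V_i$ is not orthogonal to $V_j$.

\begin{definition}
\label{def:approx}
An {\bf approximation} consists of a density $\rho$ and a finite, possibly empty, list of triples $(\lambda_a,w_a,i_a)$, $1\leq a\leq N$. The frequencies $\lambda_a$ are positive, linearly independent over $\Q$, and satisfy $\lambda_{a+1}\geq\lambda_a+1$. Each $i_a\in\{1,\dots,r\}$ is a label and $w_a$ is a finite unit vector in $S_{i_a}$. Writing $W_j=\spn\{w_a : i_a=j\}$, we require:
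\begin{itemize}
\item[(A1)] $\widehat\rho(\lambda_a-\lambda_b)=\ip{w_a}{w_b}$ for all $a,b$.
\item[(A2)] $\ip{w_a}{w_b}=0$ if $a\neq b$ and $i_a=i_b$.
\item[(A3)] $\ip{w_a}{w_b}\neq0$ if $i_a$ and $i_b$ are linked.
\item[(A4)] $P_jw_a\notin W_j$ if $i_a$ and $j$ are linked.
\end{itemize}
An {\bf extension} is an approximation whose list begins with the given list. Its density may be different.
\end{definition}

By (A1), the map $e_{\lambda_a}\mapsto w_a$ preserves inner products. In the limit it will become the map $J$. Condition (A3) excludes accidental orthogonality, and (A4) is there so that (A3) can be maintained.

\section{Preliminary results}

We now show how to extend an approximation so that a prescribed function and a prescribed vector both come close to the span of the new terms. The function need not have constant modulus, so we spread it over many exponentials.

\subsection{Spreading a function over unimodular variables}

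Let $\T$ be the unit circle, and let $dz$ denote Haar probability measure on $\T^M$.

\begin{lemma}
\label{lemma:spread}
Let $\rho$ be a density and $g$ a bounded measurable function with $\|g\|_\rho=1$. Let $0<\tau<1$, and let $M\geq\sup|g|^2$ be a positive even integer. There is a function
$$
K(x,z)=\sum_{k\in\Z^M}c_k(x)z^k,\qquad c_0=1,\qquad |c_k(x)|\leq\tau^{|k_1|+\dots+|k_M|},
$$
on $[0,1]\times\T^M$, bounded above and below by positive constants, such that the probability measure $d\pi=\rho(x)K(x,z)\,dx\,dz$ has the following properties.
\begin{itemize}
\item[(1)] The coordinates $z_1,\dots,z_M$ are orthonormal in $L^2(\pi)$.
\item[(2)] $\ip{z_\alpha}{F}_{L^2(\pi)}=\tau M^{-1/2}\ip{g}{F}_\rho$ for each $\alpha$ and each bounded measurable $F=F(x)$.
\item[(3)] $\|g-M^{-1/2}\sum_\alpha z_\alpha\|_{L^2(\pi)}^2=2-2\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M^{-1/2}g=u\cos\theta$, with measurable $u(x)\in\T$ and $\theta(x)\in[0,\pi/2]$. Put $\zeta_\alpha=u\,e^{(-1)^\alpha i\theta}$ for $1\leq\alpha\leq M$. Then $|\zeta_\alpha|=1$ and $\sum_\alpha\zeta_\alpha=M^{1/2}g$. Let $p_\tau(z)=\sum_{k\in\Z}\tau^{|k|}z^k$ be the Poisson kernel, and define
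$$
K(x,z)=\frac1{M!}\sum_{\varpi}\ \prod_{\alpha=1}^M p_\tau\bigl(z_\alpha\overline{\zeta_{\varpi(\alpha)}(x)}\bigr),
$$
the sum being over all permutations $\varpi$ of $\{1,\dots,M\}$. The asserted expansion and bounds are inherited from $p_\tau$.

Since $\int_\T z\,p_\tau(z\bar\zeta)\,dz=\tau\zeta$, we have
$$
\int z_\alpha K\,dz=\frac{\tau}{M}\sum_\beta\zeta_\beta=\tau M^{-1/2}g,
$$
which gives (2). For $\alpha\neq\beta$ we have in the same way
$$
\int z_\alpha\bar z_\beta K\,dz=\tau^2\,\frac{|\sum_\gamma\zeta_\gamma|^2-M}{M(M-1)}=\tau^2\,\frac{|g|^2-1}{M-1}.
$$
The right side has integral zero against $\rho$, which gives (1). Expanding the square and using (1) and (2) gives (3).
\end{proof}

\subsection{Vectors in general position}

\begin{lemma}
\label{lemma:generic}
Consider an approximation with all $w_a\in\Hs_m$, a label $j$, and an integer $M\geq1$. Let $Y$ be the orthogonal complement of $W_j$ in $S_j\cap\Hs_{m+M}$. Among the orthonormal $M$-tuples $(w'_1,\dots,w'_M)$ in $Y$, those which can be appended with label $j$ without violating {\rm (A2)--(A4)} are dense.
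\end{lemma}

\begin{proof}
For a unit vector $v\in V_j$, the tuple $\mathbf f_v=(v\otimes\delta_{m+1},\dots,v\otimes\delta_{m+M})$ lies in $Y$ and is orthogonal to $\Hs_m$. The orthonormal $M$-tuples in $Y$ form a connected real-analytic manifold, a complex Stiefel manifold, and all of them preserve (A2). There are finitely many further conditions. Each says that a certain inner product, or a certain squared distance to a subspace, is nonzero, and these are real-analytic functions of the tuple. It therefore suffices to satisfy each condition separately.

First, we need $\ip{w'_\alpha}{w_a}\neq0$ when $i_a$ is linked to $j$. By (A4), the vector $P_jw_a\in S_j\cap\Hs_m$ is not in $W_j$. Hence $w_a$ is not orthogonal to $Y$, and some tuple satisfies the condition.

Second, we need $P_jw_a\notin W_j+\spn(w'_1,\dots,w'_M)$ when $i_a$ is linked to $j$. This holds for $\mathbf f_v$, again by (A4).

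Third, we need $P_lw'_\alpha\notin W_l$ when $l$ is linked to $j$. Take $\mathbf f_v$ with $v$ not orthogonal to $V_l$. Then $P_lw'_\alpha$ is nonzero and orthogonal to $\Hs_m\supseteq W_l$.
\end{proof}

\subsection{Extending an approximation}

\begin{proposition}
\label{prop:extend}
Consider an approximation and a label $j$. Let $w\in S_j$ be a finite unit vector orthogonal to $W_j$, and let $g$ be a bounded measurable function such that
$$
\|g\|_\rho=1\qquad\text{and}\qquad \ip{g}{e_{\lambda_a}}_\rho=\ip{w}{w_a}\quad\text{for all }a.
$$
Let $\varepsilon>0$ and let $\Us$ be a neighborhood of $\rho$ in $\Ps$. Then there is an extension, with density $\rho'\in\Us$ and new triples $(\eta_\alpha,w'_\alpha,j)$, $1\leq\alpha\leq M$, for which
\begin{equation}
\label{eq:capture}
\Bigl\|w-M^{-1/2}\sum_\alpha w'_\alpha\Bigr\|<\varepsilon
\qquad\text{and}\qquad
\Bigl\|g-M^{-1/2}\sum_\alpha e_{\eta_\alpha}\Bigr\|_{\rho'}<\varepsilon .
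\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau\in(0,1)$ with $2-2\tau<\varepsilon^2$, and take $M$, $K$ and $\pi$ from Lemma~\ref{lemma:spread}.

\underline{The vectors}. Choose $m$ so that $\Hs_m$ contains $w$ and all the $w_a$. Pick a unit vector $v\in V_j$, and set
$$
y_1=\tau w+\sqrt{1-\tau^2}\;v\otimes\delta_{m+1},\qquad y_\beta=v\otimes\delta_{m+\beta}\quad(2\leq\beta\leq M),
$$
$$
w^0_\alpha=M^{-1/2}\sum_{\beta=1}^M e^{2\pi i\alpha(\beta-1)/M}\,y_\beta\qquad(1\leq\alpha\leq M).
$$
The $w^0_\alpha$ form an orthonormal tuple in the space $Y$ of Lemma~\ref{lemma:generic}. Moreover $M^{-1/2}\sum_\alpha w_\alpha^0=y_1$, and $\|w-y_1\|^2=2-2\tau$. By the hypothesis on $g$ and Lemma~\ref{lemma:spread}(2),
$$
\ip{w_\alpha^0}{w_a}=\tau M^{-1/2}\ip{w}{w_a}=\ip{z_\alpha}{e_{\lambda_a}}_{L^2(\pi)} .
$$
Together with (A1) and Lemma~\ref{lemma:spread}(1), this shows that the list $(w_a,w_\alpha^0)$ has the same Gram matrix as the list $(e_{\lambda_a},z_\alpha)$ in $L^2(\pi)$.

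By Lemma~\ref{lemma:generic} we may choose a tuple $(w'_\alpha)$ that preserves (A2)--(A4) and is as close to $(w^0_\alpha)$ as we wish. If it is close enough, the first inequality in \eqref{eq:capture} holds.

\underline{The frequencies}. Let $T\to\infty$ through real numbers that are transcendental over $\Q(\lambda_1,\dots,\lambda_N)$, and put $\eta_\alpha=T^\alpha$. For large $T$ the enlarged list of frequencies meets the requirements of Definition~\ref{def:approx}. Define
$$
\rho_T(x)=\rho(x)\,K\bigl(x,e_{\eta_1}(x),\dots,e_{\eta_M}(x)\bigr).
$$
This function lies between two positive constants that do not depend on $T$. For bounded measurable $F$ and $l\in\Z^M$ we claim that
\begin{equation}
\label{eq:limit}
\int_0^1F\,e_{l\cdot\eta}\,\rho_T\,dx\ \longrightarrow\ \int F(x)\,z^l\,d\pi\qquad(T\to\infty).
\end{equation}
Indeed, the left side is $\sum_k\int F\rho\,c_k\,e_{(k+l)\cdot\eta}\,dx$, and this series is dominated by a convergent series independent of $T$. For $k\neq-l$ we have $|(k+l)\cdot\eta|\to\infty$, so the corresponding term tends to zero by the Riemann--Lebesgue lemma. The term with $k=-l$ is the right side of \eqref{eq:limit}.

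\underline{The correction}. Let $D$ consist of $0$ and all differences of frequencies in the enlarged list. By rational independence, each nonzero $d\in D$ comes from a unique ordered pair of frequencies. Let $G(d)$ be the inner product of the corresponding two vectors in the list $(w_a,w'_\alpha)$, and let $G(0)=1$. By \eqref{eq:limit} and the equality of Gram matrices above, the number
$$
\Delta=\max_{d\in D}|G(d)-\widehat\rho_T(d)|
$$
tends to zero as $T\to\infty$ and $(w'_\alpha)\to(w^0_\alpha)$.

We look for a function $q=\sum_{d'\in D}b_{d'}e_{-d'}$ on $[0,1]$ with $\widehat q=G-\widehat\rho_T$ on $D$. This is a linear system of fixed size, with matrix
$$
A_T=\Bigl(\int_0^1e_{d-d'}\,dx\Bigr)_{d,d'\in D}.
$$
Regard each $d\in D$ as a polynomial in $T$ with real coefficients, and group the elements of $D$ according to their nonconstant part. Between different groups, $|d-d'|\to\infty$ and the entries of $A_T$ tend to zero. Within a group the entries do not depend on $T$. They form the Gram matrix in $L^2[0,1]$ of exponentials with distinct frequencies, which is invertible. Hence $A_T$ converges to an invertible matrix.

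For large $T$ the system therefore has a unique solution, and $\sup|q|\leq C\Delta$ with $C$ independent of $T$ and of the tuple. The right side of the system takes conjugate values at $d$ and $-d$. So $\bar q$ is also a solution, and $q$ is real.

Put $\rho'=\rho_T+q$. When $\Delta$ is small, $\rho'$ is bounded below by a positive constant. It has integral $G(0)=1$ and satisfies (A1) for the enlarged list, so we have an extension. Finally, let $T\to\infty$ and $(w'_\alpha)\to(w_\alpha^0)$, so that $\sup|q|\to0$. The case $l=0$ of \eqref{eq:limit} shows that $\rho'\to\rho$ in $\Ps$. Expanding the square and applying \eqref{eq:limit} to each term gives
$$
\Bigl\|g-M^{-1/2}\sum_\alpha e_{\eta_\alpha}\Bigr\|^2_{\rho'}\longrightarrow\Bigl\|g-M^{-1/2}\sum_\alpha z_\alpha\Bigr\|^2_{L^2(\pi)}=2-2\tau<\varepsilon^2 .
$$
Thus all the requirements can be met at once.
\end{proof}

We use the proposition in two ways.

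\begin{lemma}
\label{lemma:tasks}
Consider an approximation, a neighborhood $\Us$ of its density, and $\varepsilon>0$.
\begin{itemize}
\item[(1)] For every label $j$ and finite vector $y\in S_j$, there is an extension with density in $\Us$ in which $y$ is at distance less than $\varepsilon$ from $W_j$.
\item[(2)] For every $\varphi\in C[0,1]$, there is an extension with density $\rho'\in\Us$ and a linear combination $f$ of its exponentials such that $\|\varphi-f\|_{\rho'}<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We may assume $y\notin W_j$. Let $w$ be the normalized component of $y$ orthogonal to $W_j$, and let $\sum_ab_aw_a$ be the orthogonal projection of $w$ onto the span of all the $w_a$. By (A1), the function $g_1=\sum_ab_ae_{\lambda_a}$ has $\|g_1\|_\rho\leq1$ and $\ip{g_1}{e_{\lambda_a}}_\rho=\ip{w}{w_a}$ for all $a$. Add to $g_1$ a bounded function orthogonal to all the $e_{\lambda_a}$, scaled so that the sum $g$ has norm $1$. Now apply Proposition~\ref{prop:extend}, with a smaller $\varepsilon$ if necessary, and use the first inequality in \eqref{eq:capture}.

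(2) We may assume that $\varphi$ is not in the span of the $e_{\lambda_a}$. Let $g$ be its normalized component orthogonal to this span in $L^2(\rho\,dx)$. Let $w\in S_1$ be a finite unit vector orthogonal to all the $w_a$. Apply Proposition~\ref{prop:extend} with $j=1$, again with a smaller $\varepsilon$, and use the second inequality in \eqref{eq:capture}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main1}}

Choose a countable dense subset of $C[0,1]$, and a countable dense set of finite vectors in each $S_j$. As $\varphi$ and $y$ range over these sets and $\varepsilon$ over $1,\frac12,\frac13,\dots$, Lemma~\ref{lemma:tasks} describes countably many tasks. List them in a sequence.

We construct successive extensions with densities $\rho_k$, together with closed balls $\Bs_0\supseteq\Bs_1\supseteq\cdots$ in $\Ps$ whose radii tend to zero and such that $\rho_k$ is interior to $\Bs_k$. Start with the empty list, $\rho_0=1$ and $\Bs_0=\Ps$. Step $k$ has three parts.

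First perform the $k$th task, keeping the density in the interior of $\Bs_{k-1}$. Let $\Us_k\subseteq\Bs_{k-1}$ be an open neighborhood of the new density. If the task was of type (2), we choose $\Us_k$ so that $\int|\varphi-f|^2\,d\sigma<\varepsilon^2$ for all $\sigma\in\Us_k$. This is possible because the integrand is continuous.

Next apply Lemma~\ref{lemma:remove}, with $R=k$ and with $D$ consisting of $0$ and the differences of the current frequencies. This gives a density $\rho_k\in\Us_k$ that still satisfies (A1). The zeros of $\widehat\rho_k$ in $[-k,k]$ are simple, and they are exactly the points of $[-k,k]$ that lie in
$$
Z_k=\{\lambda_a-\lambda_b : \ip{w_a}{w_b}=0\},
$$
where $a$ and $b$ run over the current list.

Last, choose a closed ball $\Bs_k\subseteq\Us_k$ centered at $\rho_k$, of radius at most $1/k$, inside the neighborhood that Lemma~\ref{lemma:stable} provides for $\rho_k$ and $R=k$.

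The densities $\rho_k$ converge to a measure $\mu$ that lies in every $\Bs_k$. Let $(\lambda_a,w_a,i_a)_{a\geq1}$ be the resulting infinite list. Put $\Lambda_i=\{\lambda_a : i_a=i\}$ and $\Lambda=\bigcup_i\Lambda_i$. Then $\Lambda$ is linearly independent over $\Q$, and (A1) passes to the limit:
\begin{equation}
\label{eq:gram}
\widehat\mu(\lambda_a-\lambda_b)=\ip{w_a}{w_b}\qquad\text{for all }a,b.
\end{equation}
We now check the four assertions.

\begin{itemize}
\item[(a)] By the tasks of type (2), the $e_{\lambda_a}$ span a dense subspace of $L^2(\mu)$. By (A2) and the tasks of type (1), the $w_a$ with label $i$ form an orthonormal basis of $S_i$. The spaces $S_i$ span $\Hs$. So by \eqref{eq:gram} the assignment $e_{\lambda_a}\mapsto w_a$ extends to a unitary map $J$ with the stated property.

\item[(b)] By \eqref{eq:gram}, $\widehat\mu$ vanishes on every $Z_k$. Since $\mu\in\Bs_k$, it has no zero in $[-k,k]$ outside $Z_k$. Its zero set is therefore $\bigcup_kZ_k$. For $a\neq b$, conditions (A2) and (A3) show that $\ip{w_a}{w_b}=0$ exactly when $i_a=i_b$ or $V_{i_a}\perp V_{i_b}$.

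\item[(c)] Translates and reflections of a spectrum are spectra, so by (a) each of the listed sets is a spectrum. Conversely, let $\Gamma$ be a spectrum. By (b) we have $\Gamma-\Gamma\subseteq\Lambda-\Lambda$, and by Lemma~\ref{lemma:differences} we may assume that $\Gamma\subseteq\Lambda$. Let $C$ be the set of labels occurring in $\Gamma$. By (A3), the $V_i$ with $i\in C$ are pairwise orthogonal. Thus $\Gamma$ is contained in $\bigcup_{i\in C}\Lambda_i$, whose exponentials are orthonormal and are mapped by $J$ to a basis of $\bigoplus_{i\in C}S_i$. Since $\Gamma$ is a spectrum, it equals this union, and $\bigoplus_{i\in C}V_i=\C^n$.

\item[(d)] The indicator function of an atom would have inner products of constant positive modulus with the infinite orthonormal family $\{e_\lambda : \lambda\in\Lambda_1\}$. This contradicts Bessel's inequality, so there are no atoms.

Because the $V_i$ span $\C^n$, there is $c>0$ such that
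$$
\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2=\sum_i\|P_iJf\|^2\geq c\|f\|^2\qquad(f\in L^2(\mu)).
$$
If $\mu$ is not singular, there is a Borel set $F$ with $\mu(F)>0$ such that $\mu|_F=h\,dx$ with $h$ bounded. Taking $f=1_Fe_t$ gives $\sum_{\lambda\in\Lambda}|\widehat h(t-\lambda)|^2\geq c\mu(F)$ for every $t$. Integrate over $-R-1\leq t\leq-R$. The frequencies are positive and at least $1$ apart, so
$$
c\mu(F)\leq\int_{-\infty}^{-R}|\widehat h(t)|^2\,dt .
$$
The right side tends to zero as $R\to\infty$, a contradiction. \qed
\end{itemize}

\section{Subspaces from a log-Hadamard matrix and proof of Theorem~\ref{theorem:main2}}

A square matrix over $\Z_p$ is {\bf log-Hadamard} if the difference of any two distinct rows takes every value equally often. Such matrices of order $2p$ go back to Butson (\cite{B62}). We take the following one over $\Z_3$ from \cite{A15}; it is of the kind used by Tao (\cite{T04}).
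$$
\mathbb L=\begin{bmatrix}
0&0&0&0&0&0\\ 0&1&2&0&1&2\\ 0&2&1&1&0&2\\ 0&0&2&1&2&1\\ 0&1&1&2&2&0\\ 0&2&0&2&1&1
\end{bmatrix}
$$
Let $G=\Z_3^6$ and let $B\subseteq G$ be the set of rows of $\mathbb L$. Put $X=\ell^2(G)$ and $X'=\C^6$. For $\xi\in G$ define
\begin{align*}
\Pi_\xi&=\{f\in X : f\text{ is supported in }\xi-B\},\\
L_\xi&=\C\cdot\bigl(e^{2\pi i\xi_1/3},\dots,e^{2\pi i\xi_6/3}\bigr)\subseteq X' .
\end{align*}

\begin{lemma}
\label{lemma:gadget}
These subspaces have the following properties.
\begin{itemize}
\item[(1)] For every $\gamma\in G$, the space $X'$ is the orthogonal direct sum of the lines $L_\xi$ with $\xi\in\gamma+B$.
\item[(2)] $X\otimes X'$ is the orthogonal direct sum of the spaces $\Pi_\xi\otimes L_\xi$, $\xi\in G$.
\item[(3)] The $\Pi_\xi$ span $X$, but no pairwise orthogonal subfamily of them does.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The difference of two distinct elements of $\gamma+B$ takes each value in $\Z_3$ twice. Hence the six lines are pairwise orthogonal.

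(2) Let $1_\gamma\in X$ be the indicator function of $\gamma\in G$. The space $\Pi_\xi\otimes L_\xi$ is the orthogonal sum of the lines $1_\gamma\otimes L_\xi$ with $\gamma\in\xi-B$. This last condition says that $\xi\in\gamma+B$. Grouping all these lines according to $\gamma$ and using (1), we see that they are pairwise orthogonal and span $X\otimes X'$.

(3) The sets $\xi-B$ cover $G$. Pairwise orthogonal spaces $\Pi_\xi$ correspond to disjoint sets $\xi-B$. These cannot cover $G$, because $6$ does not divide $3^6$.
\end{proof}

Like Somlai's counterexample, this lemma pairs two families of subspaces along a diagonal. Its input, however, is a spectral set that does not tile rather than a tile with no spectrum. We next make the obstruction in (3) hold on both sides.

\begin{lemma}
\label{lemma:twosided}
There exist $n$, a finite set $I$, and nonzero subspaces $V_i,V'_i\subseteq\C^n$, $i\in I$, such that:
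\begin{itemize}
\item[(1)] $\C^n\otimes\C^n$ is the orthogonal direct sum of the spaces $V_i\otimes V'_i$, $i\in I$.
\item[(2)] No pairwise orthogonal subfamily of the combined family $(V_i,V'_i)_{i\in I}$ spans $\C^n$.
\end{itemize}
\end{lemma}

\begin{proof}
For nonzero subspaces $A,A'$ of a finite-dimensional Hilbert space, the unitaries $U$ with $UA\perp A'$ form a proper real-analytic subset of the connected unitary group. Finitely many such relations can therefore be avoided at once. Choose, one after another, unitaries $U_\xi$ of $X$ and $U'_\xi$ of $X'$, $\xi\in G$, so that
\begin{equation}
\label{eq:twist}
U_\xi\Pi_\gamma\not\perp U_{\xi'}\Pi_{\gamma'}\quad\text{and}\quad U'_\xi L_\gamma\not\perp U'_{\xi'}L_{\gamma'}\qquad\text{for all }\xi\neq\xi'\text{ and all }\gamma,\gamma'.
\end{equation}
Let $I=G\times G$ and define
$$
V_{\xi,\gamma}=\Pi_\xi\otimes U'_\xi L_\gamma\subseteq X\otimes X',\qquad
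V'_{\xi,\gamma}=L_\xi\otimes U_\xi\Pi_\gamma\subseteq X'\otimes X .
$$
Identify $X\otimes X'$ and $X'\otimes X$ unitarily with $\C^n$, $n=6\cdot3^6$, in such a way that no $V_i$ is orthogonal to any $V'_j$.

For fixed $\xi$, Lemma~\ref{lemma:gadget}(2) shows that the spaces $V_{\xi,\gamma}\otimes V'_{\xi,\gamma}$ are pairwise orthogonal with sum $(\Pi_\xi\otimes X')\otimes(L_\xi\otimes X)$. A second application of the same statement, now summing over $\xi$, proves (1).

Suppose that a pairwise orthogonal subfamily spans $\C^n$. It consists only of spaces $V_i$ or only of spaces $V'_i$. Recall that two tensor products of subspaces are orthogonal only if one pair of corresponding factors is orthogonal.

In the first case, \eqref{eq:twist} shows that the spaces $\Pi_\xi$, for the distinct values of $\xi$ that occur, are pairwise orthogonal. They must also span $X$, contrary to Lemma~\ref{lemma:gadget}(3).

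In the second case, \eqref{eq:twist} shows that the lines $L_\xi$, for the distinct values of $\xi$ that occur, are pairwise orthogonal. Fix one such $\xi$. The members with a different first index are orthogonal to $L_\xi\otimes X$, so the members with first index $\xi$ must span this space. The corresponding $\Pi_\gamma$ are then pairwise orthogonal and span $X$, which again contradicts Lemma~\ref{lemma:gadget}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main2}]
All the measures below are singular and continuous by Theorem~\ref{theorem:main1}(d).

(a) The combined family of Lemma~\ref{lemma:twosided} spans $\C^n$, by part (1) of that lemma. Apply Theorem~\ref{theorem:main1} to it, and write $\Lambda_i$ and $\Lambda'_i$ for the frequency sets attached to $V_i$ and $V'_i$. By Theorem~\ref{theorem:main1}(c) and Lemma~\ref{lemma:twosided}(2), the measure $\mu$ is not spectral.

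The unitary map $J\otimes J$ sends the exponentials with frequencies in $\Lambda_i\times\Lambda'_i$ to an orthonormal basis of $(V_i\otimes\ell^2)\otimes(V'_i\otimes\ell^2)$. By Lemma~\ref{lemma:twosided}(1), these spaces are pairwise orthogonal and their sum is the whole tensor product. Hence
$$
\bigcup_{i\in I}\Lambda_i\times\Lambda'_i
$$
is a spectrum of $\mu\times\mu$.

(b) Apply Theorem~\ref{theorem:main1} to $(\Pi_\xi)_{\xi\in G}$ to get a measure $\mu$ and sets $\Lambda_\xi$. Apply it to $(L_\xi)_{\xi\in G}$ to get a measure $\nu$ and sets $\Lambda'_\xi$. By Theorem~\ref{theorem:main1}(c) and parts (1) and (3) of Lemma~\ref{lemma:gadget}, $\nu$ is spectral and $\mu$ is not. As in (a), part (2) of that lemma shows that $\bigcup_\xi\Lambda_\xi\times\Lambda'_\xi$ is a spectrum of $\mu\times\nu$.

(c) Apply Theorem~\ref{theorem:main1} with $n=r=1$. The spectra of $\mu$ are the sets $t\pm\Lambda_1$, and $\Lambda_1$ is linearly independent over $\Q$. The zeros of $\widehat\mu$ are the nonzero elements of $\Lambda_1-\Lambda_1$. Two of them have a rational ratio only if they agree up to sign.

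Suppose that $\mu*\nu=s^{-1}1_Q\,dx$, where $Q$ is a measurable fundamental domain of $s\Z$ and $s>0$. Then $\widehat\mu\,\widehat\nu$ vanishes on $s^{-1}\Z\setminus\{0\}$. This set contains at most two zeros of $\widehat\mu$. So the image of $\nu$ in $\R/s\Z$ has only finitely many nonzero Fourier coefficients, and it is given by a nonzero trigonometric polynomial. It follows that $\nu=h\,dx$ for some $h\geq0$, and that the set $U=\{h>0\}$ meets almost every coset of $s\Z$. In particular $|U|\geq s=|Q|$.

Since $\mu*h$ vanishes almost everywhere off $Q$, Fubini's theorem gives $|(U+t)\setminus Q|=0$ for $\mu$-almost every $t$. Comparing measures, we find that $U+t=Q$ up to a null set for these $t$. There are at least two such $t$, so $Q$ is invariant, up to a null set, under a nonzero translation. This is impossible for a set of finite positive measure.
\end{proof}

\section{The product problem for sets}

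One of the two factors in Theorem~\ref{theorem:main2}(b) can be made a set, at the price of raising its dimension.

\begin{proposition}
Let $\Omega=E+[0,1)^6$, where $E$ is the standard basis of $\R^6$, and let $m_\Omega$ be its normalized Lebesgue measure. Let $\mu$ be the non-spectral measure constructed for Theorem~\ref{theorem:main2}(b). Then both $m_\Omega$ and $\mu\times m_\Omega$ are spectral.
\end{proposition}

\begin{proof}
Identify $L^2(m_\Omega)$ with $X'\otimes L^2([0,1)^6)$, and represent $\xi\in G$ by a vector in $\{0,1,2\}^6$. The exponentials with frequencies in $\xi/3+\Z^6$ form an orthonormal basis of $L_\xi\otimes L^2([0,1)^6)$. By Lemma~\ref{lemma:gadget}(1), the set $B/3+\Z^6$ is a spectrum of $m_\Omega$. By Lemma~\ref{lemma:gadget}(2), the set $\bigcup_\xi\Lambda_\xi\times(\xi/3+\Z^6)$ is a spectrum of $\mu\times m_\Omega$.
\end{proof}

We have not found a non-spectral {\it subset} of $\R$ that is a factor of a spectral set, and the method above cannot give one. Proposition~\ref{prop:extend} works by sending the new frequencies to infinity, and the proof of Theorem~\ref{theorem:main1}(d) shows that frequencies chosen in this way force the measure to be singular. For the same reason, Theorem~\ref{theorem:main2}(c) has no bearing on Fuglede's original conjecture for subsets of the line.

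\end{document}
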